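\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathfrak{d}}
\newcommand{\bp}{\boxplus_{n,q}}
\newcommand{\qbin}[2]{\genfrac[]{0pt}{}{#1}{#2}_q}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\renewcommand{\Im}{\operatorname{Im}}

\title[Corrections of the $q$-additive convolution]{Sharp and Bounded Corrections for the $q$-Additive Finite Free Convolution}
\author{Claude}
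\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $q$-additive finite free convolution of two polynomials with logarithmic mesh less than $q$ may have non-real zeros. Mart\'{\i}nez-Finkelshtein, Morales, and Perales proved that all zeros become real once the coefficient of $x^k$ is multiplied by $q^{\binom k2}$. We show that $q^{\vartheta\binom k2}$ suffices for every $\vartheta\ge 1/2$, and that no smaller exponent works for all $q$. The corrected convolution preserves strict interlacing and has logarithmic mesh less than $q^\vartheta$, whatever the signs of the zeros. For zeros of both signs, this bound is new even when $\vartheta=1$.

We also show that the correction need not decay at all. The Galois numbers, which grow at most linearly, restore real roots and interlacing, and an explicit sequence bounded away from $0$ and $\infty$ restores real roots.

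These results follow from a criterion of independent interest: a degree-preserving linear operator with positive diagonal preserves interlacing with all polynomials of logarithmic mesh less than $q$ if and only if it passes a test on the products $(x-a)(x-aq)\cdots(x-aq^{n-1})$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The additive and multiplicative convolutions of polynomials go back to Walsh \cite{Walsh} and Szeg\H{o} \cite{Szego}, and reappeared as finite free convolutions in the work of Marcus, Spielman, and Srivastava \cite{MSS}. Much of their usefulness comes from their effect on zeros. The additive convolution, for instance, preserves both real-rootedness and interlacing, so that the zeros of complicated polynomials can be studied through simpler factors; see \cite{MMP24} for the hypergeometric case.

In the $q$-deformed theory, $0<q<1$, the natural inputs are the real-rooted polynomials of logarithmic mesh less than $q$, whose class in degree $n$ is denoted by $\P_n^q(\R)$. Lamprecht \cite{Lamprecht} proved that the $q$-multiplicative convolution $\boxtimes_{n,q}$ preserves this class, provided that one factor has zeros of a single sign. Leake and Ryder \cite{LR} deduced an analogous theorem for the finite difference convolution, conjectured in \cite{BKS}. The corresponding classes of entire functions are studied in \cite{Lamprecht} and, more recently, in \cite{DS}.

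The $q$-additive convolution $\bp$ was introduced by Mart\'{\i}nez-Finkelshtein, Morales, and Perales \cite{MMP}. They observed that it can produce non-real zeros, and repaired this by a $q$-multiplicative convolution with ${}_1\phi_1(q^{-n};0;q,-x)$. In terms of the Gaussian multipliers
\[
G_t\,x^k:=t^{\binom k2}x^k,
\]
their correction is the operator $G_q$. Their main result \cite[Theorem 4.8]{MMP} says that $G_q(p\bp r)$ is real-rooted for $p,r\in\P_n^q(\R)$, and that it has positive zeros and logarithmic mesh less than $q$ when the zeros of $p$ and $r$ are positive. Interlacing is preserved as well \cite[Theorem 4.9]{MMP}. They point out that they obtain no mesh bound for general real zeros. We are not aware of any later improvement of these results.

Our aim is to find out how much correction is really needed. We prove in Theorem~\ref{thm:main} that
\begin{equation}\label{eq:intro}
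p,r\in\P_n^q(\R),\quad 0<t\le\sqrt q\qquad\Longrightarrow\qquad G_t(p\bp r)\in\P_n^t(\R),
\end{equation}
and that strict interlacing and positivity of the zeros are preserved. The case $t=q$ recovers the theorems just quoted and supplies the missing mesh bound. The case $t=\sqrt q$ halves the exponent, and Theorem~\ref{thm:sharp} shows that no smaller exponent is valid for all $q$.

Outside the Gaussian family, far milder corrections exist. Let $\D_q$ be the $q$-derivative. We show in Theorem~\ref{thm:bounded} that
\[
\sum_{k=0}^n(\D_q^kp)(x)\,(\D_q^{n-k}r)(\sigma x)
\]
is real-rooted for $\sigma=1$ and for $\sigma=q$. Up to a constant, the value $\sigma=0$ gives $p\bp r$, and passing to $\sigma=q$ multiplies each coefficient by a number between $1$ and $1/(q;q)_\infty$. By contrast, the factors $q^{\binom k2}$ decay faster than any exponential.

The proof in \cite{MMP} factors the corrected convolution through the classical ones. We proceed differently, and reduce the problem to inputs whose zeros form a geometric progression. The model for this reduction is the symbol theorem of Borcea and Br\"and\'en \cite{BB}, in which an operator is tested on the polynomials $(x-a)^n$. For diagonal operators, a $q$-version is Lamprecht's theorem. Our operators are not diagonal, and they require an apolarity theorem in which both polynomials may have zeros of both signs. Its proof borrows the induction scheme of \cite{Lamprecht}, streamlined in \cite{LR}, which combines $q$-polar derivatives with Lagrange interpolation. After the reduction we are left with the Al-Salam--Carlitz polynomials, and the difficult parameters are those for which they are not orthogonal on the real line.

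Section~\ref{sec:prelim} fixes the notation and collects standard facts. The apolarity theorem and the criterion for linear operators are in Section~\ref{sec:criterion}. We apply them to Gaussian corrections in Section~\ref{sec:gauss}, and to slowly varying corrections in Section~\ref{sec:bounded}. Two statements on zeros of special functions are proved in Appendices~\ref{app:A} and~\ref{app:B}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Interlacing and logarithmic mesh}

We write $\P_n$ for the real polynomials of degree at most $n$, where $n\ge1$ unless the context indicates otherwise, and $\C_+$ for the open upper half-plane. The parameter $q$ lies in $(0,1)$, and
\[
s:=\sqrt q .
\]
The symbols $(a;q)_k$, $(a;q)_\infty$, and $\qbin nk$ have their usual meaning \cite{KLS}.

Let $p$ and $g$ be real-rooted, with $\deg p=n$ and $\deg g\in\{n-1,n\}$, and list their zeros increasingly. As in \cite{MMP}, $p\preccurlyeq g$ means that
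$\lambda_1(p)\le\lambda_1(g)\le\lambda_2(p)\le\lambda_2(g)\le\cdots$,
and $p\prec g$ means that all these inequalities are strict. If the zeros $\xi$ of $p$ are simple, we put $p_\xi(x):=p(x)/(x-\xi)$. Every $g\in\P_n$ then has the Lagrange expansion
\begin{equation}\label{eq:lagrange}
g=c\,p+\sum_\xi c_\xi\,p_\xi,\qquad c_\xi=\frac{g(\xi)}{p'(\xi)},
\end{equation}
with $c=0$ if $\deg g<n$.

We use the following classical facts (see \cite[Section 6.3]{RS}), in which $p$ is real-rooted and both leading coefficients are positive.
\begin{itemize}
\item If $\deg g=n-1$, then $p\preccurlyeq g$ if and only if $\Im(g/p)\le0$ in $\C_+$. The last inequality is then strict.
\item If $\deg g=n$, then $p\preccurlyeq g$ if and only if $\Im(g/p)\ge0$ in $\C_+$.
\item If $p$ has simple zeros, these two conditions say that all $c_\xi\ge0$ and that all $c_\xi\le0$, respectively. Strict signs correspond to $p\prec g$.
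\end{itemize}

We call a linear operator $T:\P_n\to\P_n$ \textbf{triangular} if $Tx^k=d_kx^k+(\text{lower terms})$ with $d_k>0$, for $0\le k\le n$.

\begin{lemma}\label{lem:cone}
Let $T$ be triangular, and let $p\in\P_n$ have $n$ simple real zeros. If $Tp\preccurlyeq Tp_\xi$ for every zero $\xi$ of $p$, then $p\preccurlyeq g$ implies $Tp\preccurlyeq Tg$. The same holds with $\prec$ throughout.
\end{lemma}
\begin{proof}
Make the leading coefficients positive. By \eqref{eq:lagrange}, $Tg/Tp=c+\sum c_\xi\,Tp_\xi/Tp$, where the $c_\xi$ have a common sign. Take imaginary parts for the first claim, and residues for the second.
\end{proof}

\begin{definition}
For $0<t<1$, the class $\P_n^t(\R)$ consists of the real polynomials of degree $n$ with simple real zeros such that $\xi/\eta<t$ whenever $\xi,\eta$ are zeros of the same sign and $|\xi|<|\eta|$. We say that they have \textbf{logarithmic mesh} less than $t$. The subclass with positive zeros is $\P_n^t(\R_{>0})$.
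\end{definition}

\subsection{\texorpdfstring{$q$-Derivative and Gaussian multipliers}{q-Derivative and Gaussian multipliers}}

We use the normalization $\D_qf(x):=(f(x)-f(qx))/x$ of \cite{MMP}. The next lemma is a form of the $q$-Rolle theorem \cite[Theorem 25]{Lamprecht}.

\begin{lemma}\label{lem:rolle}
Let $f\in\P_n^t(\R)$. Both $(\D_tf)(x)$ and $(\D_tf)(x/t)$ are linear combinations of the $f_\xi$ with positive coefficients. Moreover, $\D_tf\in\P_{n-1}^t(\R)$.
\end{lemma}
\begin{proof}
The number $(\D_tf)(x)/(1-t)$ is the divided difference of $f$ at $x$ and $tx$. A zero $\xi$ is the only zero of $f$ in the closed segment joining $t\xi$ and $\xi/t$. Hence $\D_tf$ has the sign of $f'(\xi)$ at both $\xi$ and $\xi/t$, and the first claim follows from \eqref{eq:lagrange}. Also, the $n$ segments joining $\xi$ and $\xi/t$ are disjoint, and $\D_tf$ changes sign in each of the $n-1$ gaps between them. Two of its zeros are therefore always separated by a whole segment, which gives the second claim.
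\end{proof}

The operators $G_t$ commute with dilations, and one checks on monomials that $G_tG_u=G_{tu}$ and
\begin{equation}\label{eq:Grules}
G_t[xf(x)]=x\,(G_tf)(tx),\qquad
(G_s\D_qf)(x)=\frac sx\Bigl((G_sf)(x/s)-(G_sf)(sx)\Bigr).
\end{equation}
With $F=G_sf$, the last expression is $(\D_sF)(x/s)+s(\D_sF)(x)$. So Lemma~\ref{lem:rolle} gives
\begin{equation}\label{eq:auto}
G_sf\in\P_n^s(\R)\quad\Longrightarrow\quad G_sf\prec G_s\D_qf .
\end{equation}

By a theorem of Laguerre (see \cite{PS}), $G_t$ preserves real-rootedness for $0<t\le1$. We record two standard consequences.

\begin{lemma}\label{lem:gauss}
Let $0<t\le1$ and $0<u<1$. Then $G_t$ preserves the relations $\prec$ and $\preccurlyeq$, and maps $\P_n^u(\R)$ into $\P_n^{tu}(\R)$.
\end{lemma}
\begin{proof}
Among polynomials of a given degree, those with simple real zeros form the interior of the real-rooted set. Since $G_t$ is invertible, it preserves this interior (the same remark is used in \cite{KM}). By the Hermite--Kakeya theorem \cite[Section 6.3]{RS}, two polynomials interlace strictly, in one order or the other, exactly when all their nontrivial real combinations have only simple real zeros. Hence $G_t$ preserves strict interlacing, and the order is unchanged by continuity in $t$. Limits give the claim for $\preccurlyeq$.

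If $f(0)\ne0$, then $f\in\P_n^u(\R)$ is equivalent to $xf(ux)\prec f(x)$. Applying $G_t$, we get $x(G_tf)(tux)\prec(G_tf)(x)$, as required. If $f=xg$, use $G_tf=x(G_tg)(tx)$.
\end{proof}

\subsection{\texorpdfstring{$q$-Additive convolution}{q-Additive convolution}}

Each $p\in\P_n$ can be written as $p=\widehat p(\D_q)[x^n]$, where the power series $\widehat p$ is unique modulo $z^{n+1}$. Equivalently,
\begin{equation}\label{eq:dual}
(\D_q^kp)(x)=(q;q)_n\,[z^{n-k}]\,\frac{\widehat p(z)}{(xz;q)_\infty},\qquad 0\le k\le n,
\end{equation}
where $[z^m]$ extracts the coefficient of $z^m$. The \textbf{$q$-additive finite free convolution} of \cite{MMP} is\footnote{This is the formula of \cite[Proposition 4.3]{MMP}, which agrees with \cite[Example 4.4]{MMP} and has $x^n$ as its identity. The coefficient formula printed in \cite[Definition 4.1]{MMP} has an additional factor $(-1)^k$, which would only reflect the zeros.}
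\[
p\bp r:=\widehat p(\D_q)\,\widehat r(\D_q)[x^n].
\]
It is commutative, the map $p\mapsto p\bp r$ is triangular if $r$ is monic of degree $n$, and
\begin{equation}\label{eq:commute}
\D_q(p\bp r)=(\D_qp)\bp r=p\bp(\D_qr).
\end{equation}

Our test polynomials are
\[
\pi_{n,a}(x):=\prod_{j=0}^{n-1}(x-aq^j)=\sum_{k=0}^n\qbin nk q^{\binom k2}(-a)^kx^{n-k},\qquad a\in\R .
\]
They span $\P_n$, lie in the closure of $\P_n^q(\R)$, and satisfy
\begin{equation}\label{eq:pi}
\D_q\pi_{n,a}=(1-q^n)\,\pi_{n-1,a},\qquad \pi_{n,a/q}=\pi_{n,a}-\frac aq\,\D_q\pi_{n,a}.
\end{equation}
By the $q$-binomial theorem, $\widehat\pi_{n,a}(z)=(az;q)_\infty$. Therefore
\begin{equation}\label{eq:Q}
\pi_{n,a}\bp\pi_{n,b}=(q;q)_n\,Q_n,\qquad\text{where}\quad
\sum_{n\ge0}Q_n(x)z^n=\frac{(az;q)_\infty(bz;q)_\infty}{(xz;q)_\infty}.
\end{equation}
Up to scaling, the $Q_n$ are the Al-Salam--Carlitz~I polynomials \cite[Section 14.24]{KLS}. We have $\D_qQ_n=Q_{n-1}$, and a comparison of the generating function at $z$ and $qz$ yields
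\begin{equation}\label{eq:Qrec}
(1-q^{n+1})Q_{n+1}=\bigl(x-(a+b)q^n\bigr)Q_n+abq^{n-1}Q_{n-1}.
\end{equation}

\section{\texorpdfstring{$q$-Apolarity and Preservation of Interlacing}{q-Apolarity and Preservation of Interlacing}}\label{sec:criterion}

\subsection{An apolarity theorem}

\begin{definition}
The \textbf{$q$-apolar pairing} of $A,p\in\P_n$ is
\[
\pair Ap_n:=\sum_{k=0}^n(-1)^kq^{-\binom k2}\qbin nk^{-1}\,[a^k]A(a)\;[x^{n-k}]p(x).
\]
It is the unique bilinear form with $\pair A{\pi_{n,a}}_n=A(a)$ for all $a$.
\end{definition}

Since $\binom{n-k}2=\binom n2-(n-1)k+\binom k2$, the pairing is symmetric up to a dilation:
\begin{equation}\label{eq:sym}
\pair{p(q^{n-1}\,\cdot\,)}A_n=(-1)^nq^{\binom n2}\pair Ap_n .
\end{equation}
By \eqref{eq:pi}, the following identity holds for $p=\pi_{n,a}$, and hence for all $p\in\P_n$:
\begin{equation}\label{eq:adj}
\pair A{\D_qp}_n=-\pair Dp_n,\qquad\text{where } D(a):=(\D_qA)(a/q).
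\end{equation}

When one of the two polynomials has zeros of a single sign, the next result is essentially a pointwise form of Lamprecht's interlacing theorems \cite[Theorems 29 and 30]{Lamprecht}. We need it without this restriction.

\begin{theorem}\label{thm:apolar}
Let $A,p\in\P_n^q(\R)$ satisfy $\pair Ap_n=0$. Then
\[
\pair A{p_\xi}_n\,\pair{A_\alpha}p_n<0
\]
for every zero $\xi$ of $p$ and every zero $\alpha$ of $A$.
\end{theorem}
\begin{proof}
We may take $A$ and $p$ monic. For $n=1$ the two factors are $-1$ and $1$. Let $n\ge2$, assume the theorem in degree $n-1$, and put $\ell:=\pair A\cdot_n$. We first show that
\begin{equation}\label{eq:star}
f\in\P_{n-1}^q(\R),\quad \ell(f)=0,\quad f(c)=0\qquad\Longrightarrow\qquad \ell(xf)\,\ell(f_c)<0 .
\end{equation}
For $f\in\P_{n-1}$ we have $\ell(f)=\pair{A^0}f_{n-1}$ and $\ell(xf)=\pair{A^1}f_{n-1}$, where $A^0,A^1\in\P_{n-1}$ are given by
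\[
A^0(a):=\ell(\pi_{n-1,a})=-\frac{D(a)}{1-q^n},\qquad
A^1(a):=\ell(x\pi_{n-1,a})=A(a)+aq^{n-1}A^0(a).
\]
By Lemma~\ref{lem:rolle}, $A^0\in\P_{n-1}^q(\R)$ and $A\prec D$. At each zero $\beta$ of $D$ we thus have $A(\beta)D'(\beta)<0$, so that $c_\beta:=A^1(\beta)/(A^0)'(\beta)>0$. If $\ell(f)=0$, then \eqref{eq:lagrange} gives
\[
\ell(xf)\,\ell(f_c)=\sum_\beta c_\beta\,\pair{A^0_\beta}f_{n-1}\,\pair{A^0}{f_c}_{n-1},
\]
and \eqref{eq:star} follows from the induction hypothesis.

No $\ell(p_\xi)$ vanishes. Otherwise $\ell(xp_\xi)=\ell(p)+\xi\ell(p_\xi)=0$, contrary to \eqref{eq:star} with $f=p_\xi$.

Next, let $\xi<\eta$ be consecutive zeros of $p$, and write $p=(x-\xi)(x-\eta)g$. Suppose that $\ell(p_\xi)$ and $\ell(p_\eta)$ have opposite signs. Then $\ell(f)=0$ for some $f=(x-c)g$ with $\xi<c<\eta$. Replacing two consecutive zeros by a point between them keeps the mesh condition, so $f\in\P_{n-1}^q(\R)$. Applying $\ell$ to
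\[
p=(x+c-\xi-\eta)f-(c-\xi)(\eta-c)g,
\]
we obtain $\ell(xf)=(c-\xi)(\eta-c)\,\ell(f_c)$, which contradicts \eqref{eq:star}.

Hence the numbers $\pair A{p_\xi}_n$ have a common strict sign. By \eqref{eq:sym}, so do the numbers $\pair{A_\alpha}p_n$. The two signs are opposite by \eqref{eq:adj}, because $\D_qp$ and $D$ are positive combinations of the $p_\xi$ and of the $A_\alpha$, respectively.
\end{proof}

\subsection{A criterion for linear operators}

\begin{theorem}\label{thm:criterion}
Let $T:\P_n\to\P_n$ be triangular.
\begin{enumerate}
\item[(i)] The implication $p\preccurlyeq g\Rightarrow Tp\preccurlyeq Tg$ holds for all $p\in\P_n^q(\R)$ if and only if
\begin{equation}\label{eq:test}
T\pi_{n,a}\preccurlyeq T\D_q\pi_{n,a}\qquad\text{for all }a\in\R .
\end{equation}
\item[(ii)] Let $0<t<1$. Suppose that $T\pi_{n,a}\in\P_n^t(\R)$ and $T\pi_{n,a}\prec T\D_q\pi_{n,a}$ for all $a\in\R$. Then $Tp\in\P_n^t(\R)$ for every $p\in\P_n^q(\R)$, and $p\prec g$ implies $Tp\prec Tg$.
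\end{enumerate}
\end{theorem}
\begin{proof}
(i) For the necessity, take $g=\D_qp$ and let $p\to\pi_{n,a}$. Conversely, assume \eqref{eq:test} and define $h_x(a):=(T\pi_{n,a})(x)$. With the pairing extended to complex coefficients,
\[
(Tf)(x)=\pair{h_x}f_n\qquad\text{for all }f\in\P_n,\ x\in\C .
\]
As a polynomial in $a$, $h_x$ has degree $n$ and the constant real leading coefficient $(-1)^nq^{\binom n2}d_0$.

We claim that for $x\in\C_+$ all zeros of $h_x$ lie in $\C_+$. None is real, because each $T\pi_{n,a}$ is real-rooted. So the number of zeros in $\C_+$ does not depend on $x\in\C_+$. The homogeneous part of top degree of $h_x(a)$ is
\[
H(x,a)=\sum_{k=0}^n\qbin nkq^{\binom k2}d_{n-k}(-a)^kx^{n-k}.
\]
The polynomial $H(x,1)=\lim_{a\to+\infty}a^{-n}h_{ax}(a)$ is real-rooted and its coefficients alternate strictly in sign. Its zeros, and those of $H(1,a)$, are therefore positive. Since $x^{-n}h_x(xa)\to H(1,a)$ as $x\to i\infty$, the claim follows.

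Fix $x\in\C_+$. By the claim, a continuous argument $\varphi(a)$ of $h_x(a)$ increases strictly on $\R$, by $n\pi$ in total. By \eqref{eq:pi} and \eqref{eq:test},
\[
\frac{h_x(a/q)}{h_x(a)}=1-\frac aq\,\frac{(T\D_q\pi_{n,a})(x)}{(T\pi_{n,a})(x)}\notin\R\qquad\text{for real }a\ne0 .
\]
The continuous function $\varphi(a/q)-\varphi(a)$ thus vanishes at $a=0$ and avoids $\pi\Z$ elsewhere, so that
\begin{equation}\label{eq:phase}
|\varphi(a/q)-\varphi(a)|<\pi\qquad\text{for all }a\in\R .
\end{equation}
For $\gamma\in\C\setminus i\R$, write $\gamma h_x=A+iB$ with $A,B\in\P_n$. Then $A$ has degree $n$, and it vanishes at the $n$ points where $\varphi+\arg\gamma\in\frac\pi2+\pi\Z$. By \eqref{eq:phase}, $A\in\P_n^q(\R)$. Since $B/A=\tan(\varphi+\arg\gamma)$ increases between its poles, $B=cA-\sum c_\alpha A_\alpha$ with all $c_\alpha>0$. For $p\in\P_n^q(\R)$, Theorem~\ref{thm:apolar} now gives
\begin{equation}\label{eq:AB}
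\pair Ap_n=0\quad\Longrightarrow\quad\pair Bp_n\,\pair A{p_\xi}_n>0\quad\text{for every zero $\xi$ of $p$}.
\end{equation}
The choice $\gamma=1$ shows that $(Tp)(x)\ne0$. Hence $Tp$ is real-rooted. If $(Tp)(x)\notin\R$, we may choose $\gamma=i/(Tp)(x)$. Then $\pair Ap_n=0$ and $\pair Bp_n=1$, and \eqref{eq:AB} becomes
\[
\Im\frac{(Tp_\xi)(x)}{(Tp)(x)}=-\pair A{p_\xi}_n<0 .
\]
Such points $x$ are dense in $\C_+$, so $Tp\preccurlyeq Tp_\xi$. Lemma~\ref{lem:cone} completes the proof of (i).

(ii) Now let $x$ be real. The real parts of the polynomials $h_{x+i\varepsilon}$ belong to $\P_n^q(\R)$, so $h_x$ lies in the closure of this class. By \eqref{eq:adj}, $(\D_qh_x)(a/q)=-(T\D_q\pi_{n,a})(x)$, and by hypothesis this does not vanish at a zero of $h_x$. That excludes both a multiple zero at the origin and a pair of nonzero zeros $a$, $a/q$. Thus $h_x\in\P_n^q(\R)$.

Let $x$ be a zero of $Tp$, so that $\pair{h_x}p_n=0$. By Theorem~\ref{thm:apolar}, $(Tp_\xi)(x)\ne0$. Together with (i), this gives $Tp\prec Tp_\xi$. In particular, the zeros of $Tp$ are simple, and Lemma~\ref{lem:cone} yields the strict interlacing.

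It remains to show that $(Tp)(y)\ne0$ when $x\ne0$ and $t\le y/x<1$. Let $\alpha$ be a zero of $h_x$. Then $x$ is a zero of $T\pi_{n,\alpha}\in\P_n^t(\R)$, so $h_y(\alpha)$ has the sign of $(y-x)\,\partial_xh_x(\alpha)\ne0$. The simple zero $\alpha$ depends analytically on $x$, with derivative $-\partial_xh_x(\alpha)/h_x'(\alpha)$. This real, nonzero number is positive, because $\alpha$ enters $\C_+$ when $x$ does. Consequently, every quotient $h_y(\alpha)/h_x'(\alpha)$ has the sign of $x-y$. By \eqref{eq:lagrange},
\[
(Tp)(y)=\pair{h_y}p_n=\sum_\alpha\frac{h_y(\alpha)}{h_x'(\alpha)}\,\pair{(h_x)_\alpha}p_n,
\]
and by Theorem~\ref{thm:apolar} all terms of this sum have the same strict sign.
\end{proof}

\section{Gaussian Corrections}\label{sec:gauss}

\subsection{Preservation of real roots, mesh, and interlacing}

Theorem~\ref{thm:criterion} reduces \eqref{eq:intro} to a statement about the polynomials \eqref{eq:Q}, which we prove in Appendix~\ref{app:A}.

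\begin{proposition}\label{prop:ASC}
For all $n\ge1$ and all real $(a,b)\ne(0,0)$, we have $G_sQ_n\in\P_n^s(\R)$.
\end{proposition}

Our main result follows by applying the criterion once in each argument.

\begin{theorem}[Preservation of real roots, mesh, and interlacing]\label{thm:main}
Let $0<t\le\sqrt q$ and $p,r\in\P_n^q(\R)$. Then:
\begin{enumerate}
\item[(i)] $G_t(p\bp r)\in\P_n^t(\R)$.
\item[(ii)] If $p,r\in\P_n^q(\R_{>0})$, then $G_t(p\bp r)\in\P_n^t(\R_{>0})$.
\item[(iii)] If $p\prec g$, then $G_t(p\bp r)\prec G_t(g\bp r)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $G_t=G_{t/s}G_s$, Lemma~\ref{lem:gauss} allows us to assume $t=s$. We also take $p$ and $r$ monic. For a monic $w$ of degree $n$, the operator $T_wf:=G_s(f\bp w)$ is triangular. By \eqref{eq:auto} and \eqref{eq:commute}, it satisfies the hypotheses of Theorem~\ref{thm:criterion}(ii) as soon as
\begin{equation}\label{eq:Tw}
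T_w\pi_{n,a}\in\P_n^s(\R)\qquad\text{for all }a\in\R .
\end{equation}
Proposition~\ref{prop:ASC} gives \eqref{eq:Tw} for $w=\pi_{n,b}$ with $b\ne0$. Hence $G_s(r\bp\pi_{n,b})\in\P_n^s(\R)$ for $b\ne0$. For $b=0$ this polynomial is $G_sr$, which lies in $\P_n^s(\R)$ by Lemma~\ref{lem:gauss}. By commutativity, \eqref{eq:Tw} therefore holds for $w=r$. A second application of Theorem~\ref{thm:criterion}(ii) proves (i) and (iii).

If $p$ and $r$ have positive zeros, the coefficients of $z^0,\dots,z^n$ in $\widehat p$ and $\widehat r$ alternate strictly in sign. So do the coefficients of $G_s(p\bp r)$, and (ii) follows from (i).
\end{proof}

\begin{remark}
By continuity, the theorem extends to the closures of the classes involved, with $\preccurlyeq$ in (iii). This allows mesh equal to $q$, multiple zeros at the origin, and degrees less than $n$. For lower degrees the strict statements survive as well, by Lemma~\ref{lem:rolle} and the fact that $p\bp r$ is a positive multiple of $p\boxplus_{m,q}\D_q^{n-m}r$ when $p\in\P_m$.
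\end{remark}

\subsection{Sharpness}

The obstruction to a smaller exponent comes from a $q$-exponential function. For $\mu=1/2$, the appearance of its non-real zeros is described by Nelson and Gartley \cite{NG}. We need all $\mu<1$, and give a proof in Appendix~\ref{app:B}.

\begin{lemma}\label{lem:nonreal}
Let $0<\mu<1$. For all $q$ sufficiently close to $1$, the entire function
\[
\mathcal E_\mu(x):=\sum_{m\ge0}\frac{q^{\mu\binom m2}}{(q;q)_m}\,x^m
\]
has a non-real zero.
\end{lemma}

\begin{theorem}[Optimality of the exponent]\label{thm:sharp}
Let $0\le\vartheta<1/2$. For every $q$ sufficiently close to $1$, and then for all sufficiently large $n$, there exist $p,r\in\P_n^q(\R_{>0})$ such that $G_{q^\vartheta}(p\bp r)$ has a non-real zero.
\end{theorem}
\begin{proof}
Take $a=1$ and $b=s$ in \eqref{eq:Q}, and put $t=q^\vartheta$. Since $(z;q)_\infty(sz;q)_\infty=(z;s)_\infty$, Euler's expansion gives
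\[
(G_tQ_n)(x)=\sum_{m=0}^n\frac{(-1)^{n-m}s^{\binom{n-m}2}t^{\binom m2}}{(s;s)_{n-m}(q;q)_m}\,x^m .
\]
It follows that
\[
(-1)^ns^{-\binom n2}(G_tQ_n)(-s^{n-1}x)=\sum_{m=0}^n\frac{(st)^{\binom m2}x^m}{(s;s)_{n-m}(q;q)_m}\longrightarrow\frac{\mathcal E_{\vartheta+1/2}(x)}{(s;s)_\infty}
\]
locally uniformly as $n\to\infty$. By Lemma~\ref{lem:nonreal} and Hurwitz's theorem, $G_t(\pi_{n,1}\bp\pi_{n,s})$ has a non-real zero for large $n$. This persists when $\pi_{n,1}$ and $\pi_{n,s}$ are replaced by nearby elements of $\P_n^q(\R_{>0})$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:sharp} concerns exponents valid for all $q$; we do not determine the largest admissible $t$ for an individual $q$. The mesh bound $t$ in Theorem~\ref{thm:main} is optimal within a factor $4$ already for $n=2$. Indeed,
\begin{equation}\label{eq:quadratic}
\pi_{2,1}\boxplus_{2,q}\pi_{2,1}=x^2-2(1+q)x+1+3q,
\end{equation}
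and after applying $G_t$ the zeros satisfy
\[
\frac{\lambda_1}{\lambda_2}>\frac{\lambda_1\lambda_2}{(\lambda_1+\lambda_2)^2}=\frac{t(1+3q)}{4(1+q)^2}>\frac t4 .
\]
\end{remark}

\section{Bounded Corrections}\label{sec:bounded}

We now replace the Gaussian factors by values of the Rogers--Szeg\H{o} polynomials
\[
R_k(\sigma):=\sum_{j=0}^k\qbin kj\sigma^j,\qquad
\sum_{k\ge0}\frac{R_k(\sigma)}{(q;q)_k}z^k=\frac1{(z;q)_\infty(\sigma z;q)_\infty},
\]
and define $M_\sigma x^k:=R_k(\sigma)x^k$. Like every diagonal operator on $\P_n$, $M_\sigma$ is a $q$-multiplicative convolution with a fixed polynomial. The $R_k(1)$ are known as the Galois numbers. From $\qbin kj\le1/(q;q)_j$ we get
\[
1\le R_k(1)\le\frac{k+1}{(q;q)_\infty},\qquad 1\le R_k(q)\le\frac1{(q;q)_\infty}.
\]
By \eqref{eq:dual}, the corrected convolution has the closed form
\[
M_\sigma(p\bp r)=(q;q)_n[z^n]\frac{\widehat p(z)\,\widehat r(z)}{(xz;q)_\infty(\sigma xz;q)_\infty}
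=\frac1{(q;q)_n}\sum_{k=0}^n(\D_q^kp)(x)\,(\D_q^{n-k}r)(\sigma x).
\]

\begin{lemma}\label{lem:S}
For all real $a,b$ and $n\ge1$, the polynomials $S_n:=M_1Q_n$ satisfy $S_n\preccurlyeq S_{n-1}$.
\end{lemma}
\begin{proof}
The $S_n$ have positive leading coefficients, and their generating function is $(az;q)_\infty(bz;q)_\infty/(xz;q)_\infty^2$. Comparing it at $z$ and $qz$, we find
\[
(1-q^{n+1})S_{n+1}=\bigl(2x-(a+b)q^n\bigr)S_n-\bigl(x^2-abq^{n-1}\bigr)S_{n-1}.
\]
Suppose that $S_n\prec S_{n-1}$ and that $\xi^2>abq^{n-1}$ at every zero $\xi$ of $S_n$. Then $S_{n+1}(\xi)S_n'(\xi)<0$ at these zeros, and so $S_{n+1}\prec S_n$. This settles the case $ab<0$ by induction.

By continuity and reflection, it remains to treat $a,b>0$ with $a/b\notin q^{\Z}$. Put $x_n:=\sqrt{abq^{n-1}}$. At $x=x_n$ we have $x-aq^j=-(aq^j/x)(x-bq^{n-1-j})$, and hence
\begin{align*}
(q;q)_nS_n(x)&=\sum_{k=0}^n\qbin nk\pi_{k,a}(x)\,\pi_{n-k,b}(x)
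=\pi_{n,b}(x)\sum_{k=0}^n\qbin nkq^{\binom k2}\Bigl(-\frac ax\Bigr)^k\\
&=x^{-n}\pi_{n,a}(x)\,\pi_{n,b}(x)=\Bigl(-\frac a{x^2}\Bigr)^nq^{\binom n2}\,\pi_{n,b}(x)^2 .
\end{align*}
As $a/b\notin q^\Z$, the last factor is nonzero. Thus $(-1)^nS_n(x_n)>0$.

We show by induction that $S_n\prec S_{n-1}$ and that all zeros of $S_n$ exceed $x_n$. For $n=1$ the zero is $(a+b)/2>\sqrt{ab}$. If the claim holds for $n$, then $S_{n+1}\prec S_n$ by the first paragraph. All zeros of $S_{n+1}$ other than the smallest then exceed $x_n>x_{n+1}$. The sign of $S_{n+1}(x_{n+1})$ shows that the smallest exceeds $x_{n+1}$ too.
\end{proof}

\begin{theorem}\label{thm:bounded}
Let $p,r\in\P_n^q(\R)$. Then:
\begin{enumerate}
\item[(i)] $M_1(p\bp r)$ is real-rooted, and $p\preccurlyeq g$ implies $M_1(p\bp r)\preccurlyeq M_1(g\bp r)$.
\item[(ii)] $M_q(p\bp r)$ is real-rooted.
\end{enumerate}
\end{theorem}
\begin{proof}
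Take $p$ and $r$ monic. By Lemma~\ref{lem:S} and \eqref{eq:commute}, the operator $f\mapsto M_1(f\bp\pi_{n,b})$ satisfies \eqref{eq:test} for each real $b$. Applying Theorem~\ref{thm:criterion}(i) to $r\preccurlyeq\D_qr$, we obtain
\[
M_1(r\bp\pi_{n,b})\preccurlyeq M_1\bigl((\D_qr)\bp\pi_{n,b}\bigr)=M_1(r\bp\D_q\pi_{n,b}).
\]
This is \eqref{eq:test} for $f\mapsto M_1(f\bp r)$, and (i) follows.

For (ii), let $f=p\bp r$. The generating function of the $R_k$ gives
\[
R_k(q)=R_k(1)-(1-q^k)R_{k-1}(1),
\]
that is, $M_qf=M_1f-xM_1\D_qf$. By (i) with $g=\D_qp$, we have $M_1f\preccurlyeq M_1\D_qf$. Therefore
\[
\frac{M_qf}{M_1\D_qf}=\frac{M_1f}{M_1\D_qf}-x=cx+d-\sum_j\frac{c_j}{x-\beta_j},
\]
with $d,\beta_j\in\R$ and $c_j\ge0$. Moreover $c>0$, being a quotient of two positive leading coefficients. The right-hand side has positive imaginary part in $\C_+$, so $M_qf$ has no zeros there.
\end{proof}

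\begin{remark}
The Galois numbers are extremal for (i) in degree two. Suppose that positive multipliers $m_0,m_1,m_2$ have this property. Apply them to \eqref{eq:quadratic} and to its $q$-derivative, which is a multiple of $x-2$. Interlacing then requires $m_0m_2/m_1^2\le(3+q)/4$. The Galois numbers $1$, $2$, $3+q$ give equality.
\end{remark}

\begin{example}
In \cite[Example 4.4]{MMP}, where $q=1/2$, the convolution is $f=x^2-1.55x+0.61$ and has non-real zeros. The corrected polynomial $M_qf=2x^2-2.325x+0.61$ has the zeros $0.4$ and $0.7625$.
\end{example}

\appendix

\section{Zeros of the corrected Al-Salam--Carlitz polynomials}\label{app:A}

This appendix contains the proof of Proposition~\ref{prop:ASC}. Put $P_n:=G_sQ_n$.

If $ab<0$, then \eqref{eq:Qrec} is a recurrence of orthogonal polynomials on the real line. If exactly one of $a,b$ vanishes, then $Q_n$ is a multiple of $\pi_{n,a+b}$. In both cases $Q_n$ has simple real zeros, so it lies in $\P_n^u(\R)$ for some $u<1$, and Lemma~\ref{lem:gauss} applies.

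If $ab>0$, we dilate $x$, $a$, and $b$ by a common real factor so that
\[
a,b>0,\qquad ab=s .
\]
Under this normalization we prove the stronger statement
\begin{equation}\tag{$\mathrm Z_n$}
P_n\in\P_n^s(\R),\ \text{ and all zeros of $P_n$ exceed $s^n$.}
\end{equation}
The induction runs downwards. We show that $(\mathrm Z_{n+1})$ implies $(\mathrm Z_n)$, and then that $(\mathrm Z_N)$ holds for all large $N$.

\subsection{Descent in the degree}

\begin{lemma}\label{lem:descent}
For $n\ge1$, $(\mathrm Z_{n+1})$ implies $(\mathrm Z_n)$.
\end{lemma}
\begin{proof}
Apply $G_s$ to \eqref{eq:Qrec}, and use \eqref{eq:Grules} with $Q_{n-1}=\D_qQ_n$. This gives
\begin{equation}\label{eq:Prec}
(1-q^{n+1})\,xP_{n+1}(x)=(x^2-q^n)P_n(sx)-(a+b)q^nxP_n(x)+q^nP_n(x/s).
\end{equation}
By \eqref{eq:auto}, $P_{n+1}\prec P_n$. So the zeros $\eta_k$ of $P_{n+1}$ and $\xi_k$ of $P_n$ satisfy
\[
s^{n+1}<\eta_1<\xi_1<\eta_2<\dots<\xi_n<\eta_{n+1}.
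\]
In particular, $\xi_k>\eta_2>\eta_1/s>s^n$ for $k\ge2$. Since $P_{n+1}(\xi_k)P_n'(\xi_k)<0$, \eqref{eq:Prec} yields
\begin{equation}\label{eq:signs}
(\xi_k^2-q^n)\,\frac{P_n(s\xi_k)}{P_n'(\xi_k)}+q^n\,\frac{P_n(\xi_k/s)}{P_n'(\xi_k)}<0,\qquad 1\le k\le n.
\end{equation}

Suppose that $P_n$ has no zero in $(\xi_k,\xi_k/s]$, as is the case for $k=n$. Then the second term of \eqref{eq:signs} is positive, and so the first is negative. If $k\ge2$, it follows that $P_n(s\xi_k)/P_n'(\xi_k)<0$. Thus $s\xi_k$ is not a zero, and $(s\xi_k,\xi_k)$ contains an even number of zeros of $P_n$. Two zeros there would give
\[
s\xi_k<\xi_{k-2}<\eta_{k-1}<\eta_k<\xi_k,
\]
contrary to $\eta_{k-1}<s\eta_k$. Hence $\xi_{k-1}<s\xi_k$, and our supposition holds for $k-1$.

Descending to $k=1$, we conclude that $P_n\in\P_n^s(\R)$ and that the first term of \eqref{eq:signs} is negative for $k=1$ as well. As $\xi_1$ is the smallest zero, $P_n(s\xi_1)/P_n'(\xi_1)<0$. Therefore $\xi_1^2>q^n$.
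\end{proof}

\subsection{The limit function}

We let $G_s$ act on entire functions coefficientwise; it is continuous for locally uniform convergence. Define
\[
F(z):=(az;q)_\infty(bz;q)_\infty,\qquad \Phi:=G_sF .
\]

\begin{lemma}\label{lem:Phi}
The zeros of $\Phi$ are positive and simple, and any two of them, $\zeta<\zeta'$, satisfy $\zeta<s\zeta'$.
\end{lemma}
\begin{proof}
Write $F(z)=\prod_{j\ge1}(1-\nu_jz)$, where the $\nu_j>0$ are summable, and let $\Phi_m:=G_s\prod_{j>m}(1-\nu_jz)$. Then $\Phi_0=\Phi$, $\Phi_m\to1$ locally uniformly, and by \eqref{eq:Grules}
\[
\Phi_{m-1}(z)=\Phi_m(z)-\nu_mz\,\Phi_m(sz).
\]
By the theorems of Laguerre and Hurwitz, the zeros of $\Phi_m$ are real. They are positive because the coefficients alternate in sign. Apply Lemma~\ref{lem:gauss} to $zf\preccurlyeq f$, where $f$ is a partial product, and pass to the limit. This shows that the nonconstant function $u_m(z):=z\Phi_m(sz)/\Phi_m(z)$ maps $\C_+$ into itself. Hence $u_m'>0$ on $\R$, away from the poles.

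Fix $L>0$, and call $m$ \emph{good} if the zeros of $\Phi_m$ in $(0,L]$ have the asserted properties. Large $m$ are good, since there are no such zeros. Let $m\ge1$ be good. Then $\Phi_m(z)$ and $\Phi_m(sz)$ have no common zero in $(0,L]$. The zeros of $\Phi_{m-1}$ there are thus the solutions of $u_m=1/\nu_m$, and they are simple.

Between two such solutions $\zeta<\zeta'$ the function $u_m$ has a pole; let $\xi$ be the last one. On $(\xi,\zeta')$ the function $u_m$ increases from $-\infty$ to $1/\nu_m$. So it vanishes at a point $\xi'/s$ of this interval, with $\Phi_m(\xi')=0$. Since $\xi'>s\xi$ and $m$ is good, $\xi'\ge\xi$. Therefore $\zeta<\xi\le\xi'<s\zeta'$, and $m-1$ is good. Thus $0$ is good, for every $L$.
\end{proof}

Let $\rho:=q^{1/4}$ and $J:=[\rho^3,\rho]$. The endpoints of $J$ have ratio $s$.

\begin{lemma}\label{lem:theta}
There is a positive integer $K$ such that, for all $j\ge K$, we have $(-1)^j\Phi>0$ on $q^{-j}J$, and $\Phi$ has exactly $j$ zeros in $|z|<\rho^3q^{-j}$.
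\end{lemma}
\begin{proof}
Put $\omega:=\sqrt{a/b}$. Multiplying Euler's series for the two factors of $F$ and using $ab=s$, we get
\begin{equation}\label{eq:gamma}
\Phi(z)=\sum_{k\ge0}(-1)^kq^{\binom k2}\gamma_kz^k,\qquad
\gamma_k:=\sum_{i+j=k}\frac{\rho^{(i-j)^2}\omega^{i-j}}{(q;q)_i(q;q)_j}.
\end{equation}
The $\gamma_k$ are bounded, and by dominated convergence
\[
\gamma_k=\Gamma_++(-1)^k\Gamma_-+o(1),\qquad
\Gamma_\pm:=\frac1{2(q;q)_\infty^2}\sum_{d\in\Z}\rho^{d^2}(\pm\omega)^d .
\]
Recall Jacobi's triple product,
\[
\theta(y):=\sum_{l\in\Z}(-1)^lq^{\binom l2}y^l=(q;q)_\infty(y;q)_\infty(q/y;q)_\infty .
\]
Substituting $k=j+l$ in \eqref{eq:gamma}, we obtain
\begin{equation}\label{eq:asympt}
(-y)^{-j}q^{\binom{j+1}2}\,\Phi(q^{-j}y)=\sum_{l\ge-j}(-1)^lq^{\binom l2}\gamma_{j+l}\,y^l
=\Gamma_+\theta(y)+(-1)^j\Gamma_-\theta(-y)+o(1)
\end{equation}
as $j\to\infty$, uniformly for complex $y$ with $|y|\in J$.

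We show that the first term on the right dominates. Put
\[
\tau(v):=\frac{|1-\rho^v|}{1+\rho^v},\qquad \kappa:=\tau(1)\tau(3)\tau(5)\cdots>0 .
\]
The function $\tau$ is even. On $(0,\infty)$ it is a rescaled hyperbolic tangent, hence increasing and log-concave. Write $\omega=\rho^w$. The moduli of the numbers $w+2i+1$, $i\in\Z$, listed increasingly, are at most $1,2,3,\dots$, respectively. The triple product in base $\rho^2$ therefore gives
\[
\frac{|\Gamma_-|}{\Gamma_+}=\prod_{i\in\Z}\tau(w+2i+1)\le\prod_{i\ge1}\tau(i)<\kappa .
\]
On the other hand, if $|y|=\rho^v$ with $1\le v\le3$, then
\[
\frac{|\theta(y)|}{|\theta(-y)|}\ge\frac{\theta(|y|)}{\theta(-|y|)}=\prod_{i\ge0}\tau(4i+v)\,\tau(4i+4-v)\ge\kappa,
\]
because the product is log-concave in $v$ and equals $\kappa$ at $v=1$ and $v=3$.

Thus, for large $j$, the left-hand side of \eqref{eq:asympt} differs from $\Gamma_+\theta(y)$ by less than $\Gamma_+|\theta(y)|$ whenever $|y|\in J$. The function $\theta$ is positive on $J$, and its product formula shows that it has winding number zero on $|y|=\rho^3$. Both assertions follow, the second by the argument principle.
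\end{proof}

\subsection{Large degrees}

\begin{lemma}\label{lem:large}
Statement $(\mathrm Z_N)$ holds for all sufficiently large $N$.
\end{lemma}
\begin{proof}
By \eqref{eq:Q} and \eqref{eq:gamma},
\[
P_N(x)=\frac{s^{\binom N2}x^N}{(q;q)_\infty}\,H_N\Bigl(\frac{s^{1-N}}x\Bigr),\qquad
H_N(z):=\sum_{k\ge0}(-1)^kq^{\binom k2}\gamma_k\,(q^{N-k+1};q)_\infty\,z^k .
\]
The factor $(q^{N-k+1};q)_\infty$ lies in $(0,1)$ for $k\le N$ and vanishes for $k>N$. So $H_N$ has degree $N$, and $H_N\to\Phi$ locally uniformly. Expanding this factor by Euler's formula, we find
\begin{equation}\label{eq:HN}
H_N(z)=\sum_{i\ge0}(-1)^i\,\frac{q^{\binom i2+(N+1)i}}{(q;q)_i}\,\Phi(q^{-i}z),\qquad 0<z<q^{-N}.
\end{equation}
The interchange of sums is legitimate: the term with indices $i$ and $k=i+l$ is bounded by a constant times $(q^Nz)^i\,q^{\binom l2}z^l$, which is summable over $i\ge0$ and $l\in\Z$.

Let $K\le j\le N$ and $z\in q^{-j}J$. By Lemma~\ref{lem:theta}, every term of \eqref{eq:HN} has the sign $(-1)^j$. Hence $H_N$ has a zero in each of the $N-K$ open gaps between the intervals $q^{-K}J,\dots,q^{-N}J$. By Lemmas~\ref{lem:Phi} and~\ref{lem:theta} and Hurwitz's theorem, for large $N$ the real polynomial $H_N$ also has $K$ simple positive zeros below $q^{-K}J$, with consecutive ratios less than $s$.

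This accounts for all $N$ zeros. Two consecutive zeros that are not both among the first $K$ are separated by an interval $q^{-j}J$, so their ratio is less than $s$ too. Thus $H_N$, and with it $P_N$, belongs to $\P_N^s(\R_{>0})$. Finally, the zeros of $H_N$ are less than $\rho^3q^{-N}<s^{1-2N}$, so those of $P_N$ exceed $s^N$.
\end{proof}

Lemmas~\ref{lem:descent} and~\ref{lem:large} give $(\mathrm Z_n)$ for every $n\ge1$, which proves Proposition~\ref{prop:ASC}.

\section{\texorpdfstring{Non-real zeros of a $q$-exponential function}{Non-real zeros of a q-exponential function}}\label{app:B}

\begin{proof}[Proof of Lemma~\ref{lem:nonreal}]
The function $\mathcal E=\mathcal E_\mu$ has order zero and positive coefficients, and it satisfies
\begin{equation}\label{eq:functional}
\mathcal E(x)-\mathcal E(qx)=x\,\mathcal E(q^\mu x).
\end{equation}
Suppose that all its zeros are real along a sequence $q\to1$. By Hadamard's theorem, $\mathcal E(x)=\prod_j(1+x/x_j)$ with $x_j>0$. On $\Omega:=\C\setminus(-\infty,0]$, consider
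\[
m_q(x):=\log(1/q)\,\frac{x\mathcal E'(x)}{\mathcal E(x)}=\log(1/q)\sum_j\frac x{x+x_j}.
\]
This function maps $\C_+$ into itself, is positive and increasing on $(0,\infty)$, and satisfies
\begin{equation}\label{eq:integral}
\frac{\mathcal E(q^\beta x)}{\mathcal E(x)}=\exp\Bigl(-\int_0^\beta m_q(q^ux)\,du\Bigr),\qquad\beta>0 .
\end{equation}

Since $\mathcal E$ increases on $(0,\infty)$, \eqref{eq:functional} gives $\mathcal E(q/2)\ge\mathcal E(1/2)/2$. By \eqref{eq:integral}, $m_q(1/4)\le m_q(q/2)\le\log2$ for $q\ge1/2$. On a compact subset of $\Omega$ we have $|x/(x+y)|\le C/(1+4y)$ for all $y>0$, and hence $|m_q(x)|\le Cm_q(1/4)$. By Montel's theorem, a subsequence of the $m_q$ converges locally uniformly in $\Omega$ to an analytic function $m$. It is real on $(0,\infty)$, and $\Im m\ge0$ in $\C_+$. Dividing \eqref{eq:functional} by $\mathcal E(x)$ and using \eqref{eq:integral}, we get in the limit $1-e^{-m(x)}=xe^{-\mu m(x)}$, that is,
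\[
\psi(m(x))=x,\qquad \psi(v):=e^{\mu v}-e^{-(1-\mu)v}.
\]

Because $0<\mu<1$, the function $\psi$ maps $\R$ onto $\R$ with $\psi'>0$. Its inverse is real-analytic on the whole line and agrees with $m$ on $(0,\infty)$. By the identity theorem, it continues $m$ analytically across $(-\infty,0]$ from both half-planes. So $m$ extends to a real entire function with $\Im m\ge0$ in $\C_+$. By the Nevanlinna representation, such a function is affine. But $\psi$ is not affine, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} J.~Borcea and P.~Br\"and\'en, \emph{P\'olya--Schur master theorems for circular domains and their boundaries}, Ann. of Math. (2) \textbf{170} (2009).

\bibitem{BKS} P.~Br\"and\'en, I.~Krasikov, and B.~Shapiro, \emph{Elements of P\'olya--Schur theory in the finite difference setting}, Proc. Amer. Math. Soc. \textbf{144} (2016).

\bibitem{DS} D.~K. Dimitrov and B.~Shapiro, \emph{Weak and strong $q$-analogs of the Laguerre--P\'olya class}, arXiv:2606.17864 (2026).

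\bibitem{KM} Z.~Kabluchko and A.~Marynych, \emph{Real-rootedness of $\sum_{k=0}^n\binom nk^\gamma z^k$ and $\sum_{k=0}^\infty z^k/(k!)^\gamma$}, arXiv:2611.40129 (2026).

\bibitem{KLS} R.~Koekoek, P.~A. Lesky, and R.~F. Swarttouw, \emph{Hypergeometric orthogonal polynomials and their $q$-analogues}, Springer, Berlin, 2010.

\bibitem{Lamprecht} M.~Lamprecht, \emph{Suffridge's convolution theorem for polynomials and entire functions having only real zeros}, Adv. Math. \textbf{288} (2016); arXiv:1210.1102.

\bibitem{LR} J.~Leake and N.~Ryder, \emph{Connecting the $q$-multiplicative convolution and the finite difference convolution}, Adv. Math. \textbf{374} (2020); arXiv:1712.02499.

\bibitem{MSS} A.~W. Marcus, D.~A. Spielman, and N.~Srivastava, \emph{Finite free convolutions of polynomials}, Probab. Theory Related Fields \textbf{182} (2022).

\bibitem{MMP24} A.~Mart\'{\i}nez-Finkelshtein, R.~Morales, and D.~Perales, \emph{Real roots of hypergeometric polynomials via finite free convolution}, Int. Math. Res. Not. IMRN (2024).

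\bibitem{MMP} A.~Mart\'{\i}nez-Finkelshtein, R.~Morales, and D.~Perales, \emph{Multiplicative and additive finite free convolution for $q$-polynomials}, arXiv:2606.15003 (2026).

\bibitem{NG} C.~A. Nelson and M.~G. Gartley, \emph{On the two $q$-analogue logarithmic functions}, arXiv:q-alg/9608015 (1996).

\bibitem{PS} G.~P\'olya and I.~Schur, \emph{\"Uber zwei Arten von Faktorenfolgen in der Theorie der algebraischen Gleichungen}, J. Reine Angew. Math. \textbf{144} (1914).

\bibitem{RS} Q.~I. Rahman and G.~Schmeisser, \emph{Analytic theory of polynomials}, Oxford University Press, Oxford, 2002.

\bibitem{Szego} G.~Szeg\H{o}, \emph{Bemerkungen zu einem Satz von J.~H. Grace \"uber die Wurzeln algebraischer Gleichungen}, Math. Z. \textbf{13} (1922).

\bibitem{Walsh} J.~L. Walsh, \emph{On the location of the roots of certain types of polynomials}, Trans. Amer. Math. Soc. \textbf{24} (1922).

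\end{thebibliography}

\end{document}
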